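\documentclass[aps,prr,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bPsi}{{\bm\Psi}}
\newcommand{\bPhi}{{\bm\Phi}}
\newcommand{\bpsi}{{\bm\psi}}
\newcommand{\br}{{\bm r}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bp}{{\bm p}}
\newcommand{\be}{{\bm e}}
\newcommand{\bU}{{\bm U}}
\newcommand{\bB}{{\bm B}}
\newcommand{\bX}{{\bm X}}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Nearly complete transfer of solitons and half-vortex solitons over arbitrary distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a soliton or a half-vortex soliton of a spin-orbit coupled Bose-Einstein condensate can be carried between any two sites of an infinite optical lattice with efficiency arbitrarily close to $100\%$. Only the Rabi frequency is modulated, and only near the two sites. The efficiencies reported earlier for this problem are at most $87\%$ in one dimension and $69\%$ in two. The protocol combines two chirped running-wave pulses with a spin echo, and its accuracy grows with the wave number and strength of the pulses. The error is bounded for the full Gross-Pitaevskii equation, with either sign of the interactions. The same pulses split a soliton among any number of sites with prescribed weights and phases. More generally, they connect any two states of equal norm with any accuracy. For weak modulations we construct, within a two-band approximation, a second protocol whose loss is also arbitrarily small. Near a simple band edge its duration is quadratic in the distance, and this scaling is optimal in the two-dimensional effective-mass model.
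\end{abstract}

\maketitle

\section{Introduction}

A nearly flat band allows very weak interactions to confine a spin-orbit coupled (SOC) Bose-Einstein condensate to one cell of an optical lattice~\cite{Wang2023,Wang2026}. The resulting Wannier solitons do not move by themselves. Wang, Zhang, and Konotop~\cite{WZK} proposed to relocate them by modulating the Rabi frequency at the initial and target sites, in analogy with stimulated Raman adiabatic passage (STIRAP)~\cite{Vitanov}. Their one-dimensional (1D) simulations gave an efficiency of $87\%$ over eight periods, and $48\%$ over ten periods with the same pulses. In two dimensions (2D) they obtained $69\%$ over $2\sqrt2$ periods. Splitting between two targets delivered at most $58\%$ of the atoms, and transfer in repulsive condensates at most $37\%$. It remained open whether such losses are unavoidable when only the end points are controlled.

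In this paper we show that they are not. We give explicit pulses and prove, for the same Gross-Pitaevskii equation (GPE), that the loss can be made arbitrarily small in each of these situations and at any distance. The price is a strong modulation of short wavelength. We therefore also treat weak modulations, using a reduced model that retains the whole excited band.

Several ingredients come from earlier work. Chirped Bragg pulses are a standard tool of atom optics~\cite{Malinovsky,Kovachy}, and pairs of modulation pulses have been used to deposit atoms at remote lattice sites~\cite{Sherson}. We also use Rabi's rotating-field solution~\cite{Rabi} and the spin echo~\cite{Hahn}. Strong short pulses underlie controllability theorems for scalar Schr\"odinger equations~\cite{Duca,Beauchard}, and approximate controllability was recently proved for nowhere vanishing states of nonlinear equations on a torus~\cite{Nersesyan}. In those works the controls extend over all space, as does the drive in Thouless pumping of SOC solitons~\cite{Kartashov}. Here the control is local, and it acts with opposite signs on two components that must travel together.

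Our weak protocol reconstructs the controls from prescribed sources. This method goes back to Ref.~\cite{Cirac} and was developed for multimode channels in Ref.~\cite{Deng}. Transfer through a gapped medium is also known~\cite{Hartmann,Chen}. What we add in that part is an explicit error bound for an infinite 1D or 2D lattice and a lower bound on the time.

Section~\ref{model} states the problem, and Sec.~\ref{twowave} introduces the pulses. The main estimate is given in Sec.~\ref{main} and extended to general targets in Sec.~\ref{multi}. Weak modulations are the subject of Sec.~\ref{weak}. The proofs are completed in the Appendices.

\section{The model}
\label{model}

We use the dimensionless GPE of Ref.~\cite{WZK} on the whole space $\mathbb R^D$, $D=1,2$:
\begin{align}
i\partial_t\bPsi&=H\bPsi+\tO(\br,t)\sigma_z\bPsi+G(\bPsi)\bPsi,\label{GPE}\\
H&=\tfrac12\bp^2+\gamma S(\bp)+V(\br)+\Omega_0\sigma_z,\qquad S(\bp)=\sigma_yp_x-\sigma_xp_y .
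\end{align}
Here $\bp=-i\nabla$, with $p_y=0$ in 1D, and $\gamma>0$. The lattice is $V=V_0\sin^2x$ or $V=V_0(\sin^2x+\sin^2y)$. The interactions enter through
\[
G=\mathrm{diag}\left(g_{11}|\Psi_1|^2+g_{12}|\Psi_2|^2,\; g_{12}|\Psi_1|^2+g_{22}|\Psi_2|^2\right),
\]
with arbitrary real $g_{ij}$. The real modulation $\tO$ of the Rabi frequency is the only control.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ product and norm. Let $\bPhi$ be a profile in the Sobolev space $H^2$, and set $N=\|\bPhi\|^2$. It may be an exact soliton, a half-vortex soliton, a multi-hump state, or $\sqrt N\bm w$ with $\bm w$ a Wannier function. For lattice sites $\br_j\in\pi\mathbb Z^D$ we write $\bPhi_j(\br)=\bPhi(\br-\br_j)$. The initial state is $\bPsi(0)=\bPhi_1$. The efficiency of a transfer to $\br_2$ in time $T$, and the tail of the profile, are
\begin{equation}
\cE=\frac{|(\bPhi_2,\bPsi(T))|^2}{N^2},\qquad
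\eta(R)=\Big(\int_{|\br|>R}|\bPhi|^2d\br\Big)^{1/2}.
\end{equation}
For $\bPhi=\sqrt N\bm w$, $\cE$ is the relative population computed in Ref.~\cite{WZK}.

The modulations are confined to smooth spots $f_j(\br)$, $0\le f_j\le1$. Given $R\ge1$, a target spot equals one for $|\br-\br_j|\le R+1$. The initial spot equals one for $|\br-\br_1|\le R+1+\pi/(2\gamma)$. Each spot vanishes outside a slightly larger ball.

\section{A two-wave approximation}
\label{twowave}

Write $\br_2-\br_1=L\be$ with $|\be|=1$. We separate the atoms at rest from those moving with a large velocity $q\be$:
\begin{equation}
\bPsi\approx\bU+e^{i\theta}\bB,\qquad \theta=q\,\be\cdot\br-q^2t/2 .
\label{ansatz}
\end{equation}
Every pulse lasts for a time $\tau=q^{-3/2}$. This is long compared with the carrier period, which is of order $q^{-2}$. It is short compared with the time, of order $q^{-1}$, in which an atom crosses the soliton.

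A \emph{running pulse} that starts at time $t_0$ is
\begin{equation}
\tO=\tau^{-1}f_j(\br)\left[A(s)e^{i\theta}+A^*(s)e^{-i\theta}\right],\qquad s=(t-t_0)/\tau\in[0,1].
\label{running}
\end{equation}
Its resonant terms give
\begin{equation}
i\partial_s\bU=f_jA^*\sigma_z\bB,\qquad i\partial_s\bB=f_jA\,\sigma_z\bU .
\label{two}
\end{equation}
Since $\sigma_z^2=1$, the pair $(\bU,\sigma_z\bB)$ obeys a spin-independent two-level equation. Both components are thus launched in the same direction, whereas a static gradient of $\tO$ would push them apart. We choose
\begin{equation}
A(s)=K\sin(2\vartheta s)\,e^{i\phi(s)},\qquad
\phi(s)=\phi_0-\frac K\vartheta\sin(2\vartheta s),\qquad
K=\sqrt{\pi^2n^2-\vartheta^2},
\label{pulse}
\end{equation}
where $0<\vartheta\le\pi/2$ and $n$ is a fixed positive integer.

Where $f_j=1$, Eq.~(\ref{two}) can be solved exactly. Let the Pauli matrices $\Sigma_{y,z}$ act on the pair, and substitute $(\bU,\sigma_z\bB)^T=e^{-i\phi\Sigma_z/2}e^{-i\vartheta s\Sigma_y}Y$. Then $i\partial_sY=(K\Sigma_z-\vartheta\Sigma_y)Y$. For $K\gg\vartheta$ this describes adiabatic following, with a nonadiabatic amplitude below $\vartheta/K$. For the values of $K$ in (\ref{pulse}) that amplitude vanishes at $s=1$, because $Y(1)=(-1)^nY(0)$. The pulse therefore acts as
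\begin{equation}
\begin{pmatrix}\bU\\ \sigma_z\bB\end{pmatrix}\to
\begin{pmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{pmatrix}
\begin{pmatrix}\bU\\ \sigma_z\bB\end{pmatrix},\qquad
\begin{aligned}
\alpha&=(-1)^ne^{-i[\phi(1)-\phi_0]/2}\cos\vartheta,\\
\beta&=(-1)^ne^{i[\phi(1)+\phi_0]/2}\sin\vartheta .
\end{aligned}
\label{map}
\end{equation}
The phase of $\beta$ is set freely by $\phi_0$, which does not affect $\alpha$. We call the pulse \emph{complete} if $\vartheta=\pi/2$.

Between pulses we take $\bU$ constant and let $i\partial_t\bB=q\mathcal D\bB$, where $\mathcal D=\be\cdot\bp+\gamma S$ and $S\equiv S(\be)$. A flight over a distance $l$ gives
\begin{equation}
\bB(\br)\to e^{-i\gamma lS}\,\bB(\br-l\be).
\label{flight}
\end{equation}
The SOC rotates the spin by an angle that does not decrease with $q$, so this rotation has to be undone. For that purpose we use a \emph{spin pulse},
\begin{equation}
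\tO=\pm\frac{\pi}{2\tau}f_1(\br),
\label{spin}
\end{equation}
which multiplies both $\bU$ and $\bB$ by $\mp i\sigma_z$ where $f_1=1$.

\section{Adiabatic passage in real space: 1D and 2D cases}
\label{main}

Define $\ell\in[0,\pi/(2\gamma))$ by the condition $\gamma(L-2\ell)\in\pi\mathbb Z$; then $\ell\le L/2$. The protocol has four steps.
\begin{enumerate}
\item Apply the spin pulse (\ref{spin}) with the upper sign.
\item Apply a running pulse at $\br_1$, with coefficients $\alpha,\beta$.
\item Wait for a time $\ell/q$, and apply the spin pulse with the lower sign. The moving packet is still inside the initial spot.
\item Wait for a time $(L-\ell)/q$, and apply a complete running pulse at $\br_2$, with coefficient $\beta'$.
\end{enumerate}
The total time is $T=L/q+4q^{-3/2}$.

Disregard the tails of $\bPhi$ for the moment. After step 2 we have $\bU=-i\alpha\sigma_z\bPhi_1$ and $\bB=-i\beta\bPhi_1$. After step 3 we have $\bU=\alpha\bPhi_1$ and $\bB=\beta\sigma_ze^{-i\gamma\ell S}\bPhi_1(\br-\ell\be)$. Since $\sigma_zS\sigma_z=-S$ and $S^2=1$, step 4 deposits the spinor
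\begin{equation}
-\beta'^*\beta\,\sigma_ze^{-i\gamma(L-\ell)S}\sigma_ze^{-i\gamma\ell S}\bPhi_2
=-\beta'^*\beta\,e^{i\gamma(L-2\ell)S}\bPhi_2=\pm\beta'^*\beta\,\bPhi_2
\label{deposit}
\end{equation}
and leaves $\bB=0$. For one-to-one transfer we make the first running pulse complete too, and choose $\phi_0$ so that the last coefficient in (\ref{deposit}) equals one. Then $\alpha=0$, and the two spots are allowed to overlap.

Our main result is that the full GPE follows this sequence.

\medskip
\noindent\textbf{Result 1.} \emph{There are constants $c,C>0$, depending only on $\gamma$, $V_0$, $\Omega_0$, $g_{ij}$, $n$, and $\|\bPhi\|_{H^2}$, with the following property. If $\eta(R)+L/q\le c$, then the solution of Eq.~(\ref{GPE}) under the above protocol exists on $[0,T]$, and}
\begin{equation}
\sqrt{N(1-\cE)}\le\|\bPsi(T)-\bPhi_2\|\le C\left[\eta(R)+q^{-1/2}+(L/q)^{3/4}\right].
\label{bound}
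\end{equation}

The first inequality follows from conservation of the norm. The second is proved in Appendices~\ref{appA} and~\ref{appB}, which estimate everything omitted in Sec.~\ref{twowave}: the counter-rotating terms, dispersion, the lattice, and the nonlinearity.

For an exponentially localized profile, a loss $1-\cE\le\epsilon$ is reached with
\begin{equation}
R=O(\ln\epsilon^{-1}),\qquad q=O(\epsilon^{-1}+L\epsilon^{-2/3}).
\end{equation}
The size of the spots does not depend on the distance. The band need not be flat, the norm need not be small, and the interactions may have either sign. Since the whole spinor converges, the phase pattern of a half-vortex is transferred along with its density.

In the 1D examples of Ref.~\cite{WZK}, $\gamma=2.5$ and $L=8\pi$ or $10\pi$. Then $\ell=0$, and the spin pulses can be omitted. In the 2D examples, $\gamma=2$ and $L=2\sqrt2\pi$, so $\ell\approx0.516$. Here the echo is essential. Without it, a state with zero mean in-plane spin would have the limiting efficiency $\cos^2\gamma L\approx0.22$.

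The pulses (\ref{running}) are in the Bragg regime, because their amplitude is smaller than their carrier frequency by a factor of order $q^{-1/2}$. On the scale of the lattice, however, they are strong, and their wavelength is much shorter than the lattice period. At the lattice constant quoted in Ref.~\cite{WZK}, a pair of optical beams provides $q$ of only a few units. We have not evaluated $C$, and we claim no particular efficiency at such $q$.

\section{Multi-target adiabatic transfer}
\label{multi}

Let the target be $\sum_{j=2}^Mc_j\bPhi_j$, with nonzero complex $c_j$ and $\sum|c_j|^2=1$. Assume that each spot vanishes within a distance $R+1$ of the other sites. We run the protocol once for each target, using in step 2 the angle given by
\begin{equation}
\sin\vartheta_j=|c_j|\Big(\sum_{l\ge j}|c_l|^2\Big)^{-1/2}.
\end{equation}
Before the run for target $j$, the amplitude left at $\br_1$ has modulus $(\sum_{l\ge j}|c_l|^2)^{1/2}$. By (\ref{deposit}), the run deposits $c_j\bPhi_j$ for a suitable $\phi_0$, and it does not touch the earlier deposits. Appendices~\ref{appA} and~\ref{appB} cover this sequence as well, and give
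\begin{equation}
\Big\|\bPsi(T)-\sum_{j=2}^Mc_j\bPhi_j\Big\|\le C\left[\eta(R)+q^{-1/2}+(L/q)^{3/4}\right].
\label{multibound}
\end{equation}
Now $L=\sum_j|\br_j-\br_1|$, and the constants also depend on $M$. No optimization is needed. The two-to-two transfer of Ref.~\cite{WZK} is a rigid translation of a two-hump profile, so it is already contained in Result~1.

Estimate (\ref{multibound}) has two restrictions. The spacing of the targets limits $R$. Also, the fragments are copies of $\bPhi$, rather than exact solitons of smaller norm. Longer sequences remove both restrictions, although we then give no rate of convergence.

\medskip
\noindent\textbf{Result 2.} \emph{Let $\bPsi_{\rm in}$ and $\bPsi_{\rm tg}$ be any square-integrable spinors of equal norm, and let $\epsilon>0$. There is a finite sequence of running pulses, flights, and spin pulses of suitable areas, with total duration $T<\epsilon$, for which the solution of Eq.~(\ref{GPE}) starting from $\bPsi_{\rm in}$ satisfies $\|\bPsi(T)-\bPsi_{\rm tg}\|<\epsilon$.}
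\medskip

The proof is in Appendix~\ref{appC}. The pulses act only in, or next to, bounded regions that hold all but a small part of the two states. In particular, solitons can be split, merged, or reshaped with arbitrarily small loss.

\section{Weak modulations}
\label{weak}

We now turn to spots of fixed shape $f$, for example Gaussians, and to a low carrier frequency:
\[
\tO=\sum_{j=1,2}f(\br-\br_j)\left[\kappa_j(t)e^{-i\omega t}+\text{c.c.}\right].
\]
Let $\mu_0$ be the flat band, and let $\mu_1(\bk)$ be the next band, with Bloch spinors $\bm\varphi_{\bk}$ normalized to $\delta(\bk-\bk')$. We substitute
\[
\bPsi=e^{-i\mu_0t}\Big[\sum_ja_j\bm w(\br-\br_j)+e^{-i\omega t}\int_{BZ}b(\bk,t)\bm\varphi_{\bk}\,d\bk\Big].
\]
As in the few-mode model of Ref.~\cite{WZK}, we drop the counter-rotating terms, the other bands, the width $\Delta$ of the flat band, and the coupling of a spot to Wannier functions of other sites. We keep, however, every Bloch amplitude and the on-site nonlinearity $\chi=(\bm w,G(\bm w)\bm w)$. Projection gives
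\begin{equation}
i\dot a_j=\chi|a_j|^2a_j+\kappa_j^*(u_j,b),\qquad
i\dot b=hb+\sum_j\kappa_ja_ju_j ,
\label{band}
\end{equation}
where $h(\bk)=\mu_1(\bk)-\mu_0-\omega$ and $u_j(\bk)=e^{-i\bk\cdot\br_j}\int\bm\varphi_{\bk}^\dagger f\sigma_z\bm w\,d\br$. Products of functions of $\bk$ are integrals over the Brillouin zone. The results of this section concern the reduced model (\ref{band}), whose use requires in particular $T\Delta\ll1$.

Choose the carrier so that $\mu_0+\omega$ lies in the gap, $\delta=\min h>0$, and define
\begin{equation}
(u_2,h^{-1}u_1)=Je^{i\varphi},\qquad Z=(u_1,h^{-2}u_1).
\end{equation}

\noindent\textbf{Result 3.} \emph{Let $J>0$ and $0<\lambda\le\min\{\delta,J/(12Z)\}$. For every $T$, $N$, and $\chi$ there are controls of duration $T$, with $|\kappa_j|^2\le2\lambda/J$, that transfer the atoms from site 1 to site 2 with an efficiency $\cE=|a_2|^2/N$ satisfying}
\begin{equation}
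\sqrt{1-\cE}\le5e^{-\lambda T/2}+3\,\frac\delta\lambda\,e^{-\pi\delta/(2\lambda)}.
\label{weakbound}
\end{equation}

The controls are constructed in Appendix~\ref{appD}. They have the counterintuitive order of STIRAP: $\kappa_2$ dominates at first, and $\kappa_1$ at the end. Taking $\lambda$ small and then $T$ large makes both the amplitude and the loss as small as desired.

To find the dependence on distance, suppose that $\mu_1$ has a single minimum, with isotropic effective mass $m$, at which $u_1\neq0$. The last condition may require an off-center spot. Set $\delta=1/(2mL^2)$. As $L\to\infty$, the neighborhood of the minimum dominates $J$ and $Z$, so that
\begin{equation}
\frac JZ\simeq
\frac{\int e^{iL\be\cdot\bk}(\delta+k^2/2m)^{-1}d\bk}{\int(\delta+k^2/2m)^{-2}d\bk}
=\begin{cases}2e^{-1}\delta\approx0.74\,\delta,&D=1,\\ 2K_0(1)\delta\approx0.84\,\delta,&D=2,\end{cases}
\end{equation}
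where $K_0$ is the modified Bessel function. Any $\lambda\le\delta/20$ is then admissible. With $\lambda$ of order $\delta/\ln\epsilon^{-1}$, a loss $\epsilon$ is reached in the time
\begin{equation}
T=O\left(mL^2\ln^2\epsilon^{-1}\right).
\label{time}
\end{equation}

In 2D the factor $L^2$ reflects diffraction. Appendix~\ref{appE} bounds the efficiency of \emph{any} controls in (\ref{band}) in terms of the Green function of the band. In the effective-mass model, with a parabolic band and constant $|u_j|$, that bound becomes
\begin{equation}
\cE\le\frac{2T}{mL^2}.
\label{limit}
\end{equation}
Within this model the scaling of (\ref{time}) with $L$ is therefore optimal. The protocol of Sec.~\ref{main} is not subject to (\ref{limit}), because there the soliton is many wavelengths wide and emits a collimated beam.

\section{Conclusion}

Local modulation of the Rabi frequency is enough to transfer solitons and half-vortex solitons over any distance with arbitrarily small loss, and to divide them among prescribed targets. For short running pulses we have proved this for the full GPE, with an explicit rate for transfer and splitting. For weak modulations we have shown that the one-to-one loss can be made arbitrarily small in a two-band approximation.

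Two questions remain. One is the efficiency attainable at moderate wave numbers, which requires numerical work. The other is whether the loss in the full GPE can tend to zero while the modulation amplitude stays bounded.

\appendix

\section{Accuracy of the two-wave approximation}
\label{appA}

Here and in Appendix~\ref{appB}, $C$ denotes constants independent of $q$, $L$, and $R$. Multiply $\bPhi$ by a smooth radial cutoff of fixed shape that falls from one to zero between $R$ and $R+1$. This changes $\bPhi$ by at most $\eta$ in $L^2$ and keeps its $H^2$ norm below $C$.

Let $\bU,\bB$ evolve from the truncated profile by the rules of Sec.~\ref{twowave}. During every pulse, the active spot equals either one or zero on each of the packets making up $\bU$ and $\bB$. The algebra of Secs.~\ref{main} and~\ref{multi} is therefore exact for the truncated profile. Moreover, $\bU$, $\bB$, and their $s$-derivatives are bounded by $C$ in $H^2$.

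For any envelope $\bX$ and any integer $\nu$,
\begin{equation}
(i\partial_t-H)e^{i\nu\theta}\bX
=e^{i\nu\theta}\left[i\partial_t-\tfrac12\nu(\nu-1)q^2-\nu q\mathcal D-H\right]\bX .
\label{identity}
\end{equation}
A running pulse acting on (\ref{ansatz}) also produces the harmonics $\nu=-1$ and $\nu=2$. Both are detuned by $q^2$. To cancel them we set
\begin{equation}
\bPsi_a=\bU+e^{i\theta}\bB+e^{-i\theta}\bX_{-1}+e^{2i\theta}\bX_2,\qquad
\bX_{-1}=-\frac{f_jA^*\sigma_z\bU}{q^2\tau},\quad
\bX_2=-\frac{f_jA\sigma_z\bB}{q^2\tau}
\end{equation}
during running pulses, and $\bX_\nu=0$ at other times. By (\ref{two}) and (\ref{identity}), the residual $\mathcal R=(i\partial_t-H-\tO\sigma_z)\bPsi_a$ during any pulse is
\begin{equation}
\mathcal R=-H\bU-e^{i\theta}(q\mathcal D+H)\bB
+\sum_{\nu=-1,2}e^{i\nu\theta}\left(i\partial_t-\nu q\mathcal D-H-\tO\sigma_z\right)\bX_\nu .
\end{equation}
Since $q^2\tau=q^{1/2}$, we have $\|\bX_\nu\|_{H^2}\le Cq^{-1/2}$. The norms of $\partial_t\bX_\nu$ and $\tO\bX_\nu$ are at most $Cq^{-1/2}/\tau=Cq$. Hence $\|\mathcal R\|\le Cq$, and each pulse contributes at most $Cq\tau=Cq^{-1/2}$ to $\int\|\mathcal R\|dt$.

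At the ends $t_k$ of the running pulses, $\bPsi_a$ may have jumps $\bm d_k$, with $\|\bm d_k\|\le Cq^{-1/2}$. During flights $\mathcal R=-H\bU-e^{i\theta}H\bB$, which contributes at most $CL/q$ to the integral.

Let $\cU(t,t')$ be the unitary propagator of $H+\tO\sigma_z$, and let $\bPsi_{\rm lin}(t)=\cU(t,0)\bPsi(0)$. Duhamel's formula reads
\begin{equation}
\bPsi_{\rm lin}(t)-\bPsi_a(t)=\cU(t,0)[\bPsi(0)-\bPsi_a(0)]
-\sum_{t_k\le t}\cU(t,t_k)\bm d_k+i\int_0^t\cU(t,t')\mathcal R(t')\,dt'.
\label{duhamel}
\end{equation}
It follows that
\begin{equation}
\|\bPsi_{\rm lin}(t)-\bPsi_a(t)\|\le\epsilon_0\equiv\eta+C(q^{-1/2}+L/q).
\label{linear}
\end{equation}

\section{Effect of the nonlinearity}
\label{appB}

In 2D a short duration does not by itself exclude collapse, so we use a space-time estimate. Let $T\le1$, and let $\|\cdot\|_a$ be the norm of $L^a([0,T]\times\mathbb R^D)$. We first find an operator $H_0$ such that $H-H_0$ is bounded and
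\begin{equation}
\|e^{-itH_0}\bpsi\|_4\le C\|\bpsi\|.
\label{free}
\end{equation}

In 1D take $H_0=(p_x+\gamma\sigma_y)^2/2$. The pointwise unitary map $e^{i\gamma\sigma_yx}$ reduces it to the free Hamiltonian. The Strichartz estimate $\|e^{-itp_x^2/2}\psi\|_{L^8_tL^4_x}\le C\|\psi\|$~\cite{Tao} and H\"older's inequality in time then give (\ref{free}).

In 2D take $H_0=\bp^2/2+\gamma(\bp^2+4\gamma^2)^{1/2}S(\bp)/|\bp|$. It differs from $\bp^2/2+\gamma S(\bp)$ by an operator of norm at most $2\gamma^2$. Its two branches are $E_\pm(\bp)=\bp^2/2\pm\gamma(\bp^2+4\gamma^2)^{1/2}$. The Hessian of the square root lies between $0$ and $1/(2\gamma)$, so both branches have Hessian at least $1/2$.

We apply the convolution argument of Refs.~\cite{Foschi,Oliveira} to a scalar wave $v=e^{-itE_\pm(\bp)}v_0$. Plancherel's theorem and the Cauchy-Schwarz inequality, applied to $v^2$, give
\[
\|v\|_4^4\le C\|v_0\|^4\sup_{\bk,E}\int\delta\big(E-Q(\bp)\big)\,d\bp,\qquad Q(\bp)=E_\pm(\bp)+E_\pm(\bk-\bp).
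\]
The function $Q$ is even about $\bk/2$ and has Hessian at least one. In polar coordinates $(\varrho,\phi)$ centered at $\bk/2$, we thus have $\partial_\varrho Q\ge\varrho$. The integral is then at most $\int d\phi\,\varrho/\partial_\varrho Q\le2\pi$. Splitting $\bpsi$ into the two branches, and then into components, proves (\ref{free}).

Next put $W=H-H_0+\tO\sigma_z$. Each pulse has bounded area, so $\int_0^T\|W(t)\|dt\le C$ uniformly in $q$. We have
\[
\cU(t,t')=e^{-i(t-t')H_0}-i\int_{t'}^te^{-i(t-t'')H_0}W(t'')\,\cU(t'',t')\,dt''.
\]
Minkowski's inequality, unitarity, and (\ref{free}) yield, for every $t'\in[0,T]$,
\begin{equation}
\|\cU(\cdot,t')\bpsi\|_4\le C\|\bpsi\|.
\label{strich}
\end{equation}
For $\mathcal I\bm F(t)=\int_0^t\cU(t,t')\bm F(t')dt'$ this implies
\begin{equation}
\sup_t\|\mathcal I\bm F(t)\|+\|\mathcal I\bm F\|_4\le C\|\bm F\|_{4/3}.
\label{inhom}
\end{equation}
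Indeed, the bound on the first term is the dual of (\ref{strich}). Composing it with (\ref{strich}) bounds the $L^4$ norm of the integral taken over all of $[0,T]$. The Christ-Kiselev lemma~\cite{Christ,Tao} states that an integral operator bounded from $L^a_t$ to $L^b_t$, with $a<b$ and values in Banach spaces, remains bounded when restricted to $t'<t$. It applies here with $a=4/3$ and $b=4$.

Let $y=\|\bPsi_{\rm lin}\|_4$. The envelopes are bounded in $H^2\subset L^4$, so $\|\bPsi_a\|_4\le CT^{1/4}$. Applying (\ref{strich}) to each term of (\ref{duhamel}) gives
\begin{equation}
y\le C(T^{1/4}+\epsilon_0).
\label{y}
\end{equation}

The GPE is equivalent to $\bPsi=\bPsi_{\rm lin}-i\mathcal I[G(\bPsi)\bPsi]$. By H\"older's inequality,
\[
\|G(\bPsi)\bPsi-G(\bPsi')\bPsi'\|_{4/3}\le C\left(\|\bPsi\|_4^2+\|\bPsi'\|_4^2\right)\|\bPsi-\bPsi'\|_4 .
\]
When $y$ is below a constant, (\ref{inhom}) shows that the integral equation defines a contraction of the ball $\|\bPsi\|_4\le2y$. The solution therefore exists on $[0,T]$. It conserves the norm, since $G$ is Hermitian, and it satisfies
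\begin{equation}
\sup_t\|\bPsi(t)-\bPsi_{\rm lin}(t)\|\le Cy^3 .
\label{nonlinear}
\end{equation}

Since $L\ge\pi$, we have $T\le CL/q$, and a small value of $\eta+L/q$ makes $y$ small. Then $y^3\le C[(L/q)^{3/4}+\epsilon_0]$. Finally, $\bPsi_a(T)$ is the truncated target, which lies within $C\eta$ of the true one. Adding (\ref{linear}) and (\ref{nonlinear}) proves (\ref{bound}) and (\ref{multibound}).

\section{Transfer between arbitrary states}
\label{appC}

Divide space into small cubic cells with centers $\bm x_l$. Let $\zeta$ be a smooth bump, supported strictly inside one cell and close in $L^2$ to its indicator function. For sufficiently small cells and a suitable $\zeta$, each of $\bPsi_{\rm in}$ and $\bPsi_{\rm tg}$ is within $\epsilon/3$ of a finite sum
\begin{equation}
\sum_l\bm v_l\,\zeta(\br-\bm x_l),\qquad \bm v_l\in\mathbb C^2,
\label{bumps}
\end{equation}
and the two sums can be given equal norms. We use smooth spots that equal one on a single bump and zero on the others. A \emph{move} consists of a running pulse, a flight, and a second running pulse. We first connect the two sums within the two-wave approximation.

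\emph{Rotating one spinor.} A spin pulse of arbitrary area applies $e^{-i\phi\sigma_z}$ to any chosen $\bm v_l$. A complete move by $d\be$ to an empty position applies $e^{i\gamma dS}$, up to a phase that we set to one. Choose an empty position with $\gamma d\in\pi/4+(\pi/2)\mathbb Z$; the first such point along $\be$ will do. Move the bump there, apply a spin pulse, and move it back. The result is
\[
e^{-i\gamma dS}e^{-i\phi\sigma_z}e^{i\gamma dS}=e^{-i\phi\sigma_\perp},\qquad \sigma_\perp=\mp iS\sigma_z ,
\]
which is a rotation about an axis perpendicular to $z$. By Euler's decomposition all of $SU(2)$ is available. Hence $\bm v_l$ can be turned into any spinor of the same length.

\emph{Merging and splitting.} Choose an empty position next to the cells as a store. Rotate an initial spinor so that it will be parallel to $(1,0)^T$ on arrival, and launch it completely toward the store. There the pair $(\bU,\sigma_z\bB)$ consists of two multiples, with coefficients $z_1$ and $z_2$, of the same spinor profile. A pulse (\ref{map}) with $\beta z_1+\alpha^*z_2=0$ stops all the moving atoms. Such a pulse exists: take $\tan\vartheta=|z_2/z_1|$ and adjust $\phi_0$. Repeating this step collects all the initial bumps. We then distribute the stored bump among the target cells as in Sec.~\ref{multi}, and rotate each spinor to its required value.

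It remains to carry each of these finitely many moves and spin pulses over to the GPE. Suppose that before one of them the true state $\bpsi$ is within $\epsilon'$ of the ideal sum (\ref{bumps}). By unitarity and Appendix~\ref{appA}, its linear evolution ends within $\epsilon'+o(1)$ of the next ideal sum as $q\to\infty$.

The nonlinear correction also tends to zero. If $\bpsi\in H^2$, the two-wave equations with smooth spots and the initial data $\bU=\bpsi$, $\bB=0$ have solutions bounded in $H^2$ independently of $q$. The residual estimates of Appendix~\ref{appA} need nothing more, so (\ref{y}) gives $y\to0$. The same limit holds for every fixed $\bpsi\in L^2$, by density and the $q$-independent bound (\ref{strich}). Estimate (\ref{nonlinear}) then applies.

We may thus choose the values of $q$ one after another, so large that the added errors sum to less than $\epsilon/3$ and the durations to less than $\epsilon$. This proves Result~2.

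\section{Construction of the weak protocol}
\label{appD}

It suffices to treat $\chi=0$. Given a solution for $\chi=0$, set $\Theta_j=\chi\int|a_j|^2dt$ and replace $a_j\to a_je^{-i\Theta_j}$ and $\kappa_j\to\kappa_je^{i\Theta_j}$. This yields an exact solution of (\ref{band}) with the same populations. Such compensation of a Kerr shift is familiar from nonlinear STIRAP~\cite{Dorier}.

We build a reference solution with prescribed sources $F_j=\kappa_ja_j$:
\begin{equation}
F_1=c_0F,\qquad F_2=ic_0e^{i\varphi}F,\qquad F(t)=\operatorname{sech}\lambda t,\qquad c_0>0 .
\end{equation}
Take $b=c_0\,\xi\,(u_1+ie^{i\varphi}u_2)$, where
\[
\xi(t)=-i\int_{-\infty}^te^{-ih(t-t')}F(t')\,dt'\quad(t<0),\qquad \xi(t)=\xi^*(-t)\quad(t>0).
\]
On each half-line $i\dot\xi=h\xi+F$. Two integrations by parts give, for $t<0$,
\[
\xi+\frac Fh=-\frac{i}{h^2}\Big[\dot F-\int_{-\infty}^te^{-ih(t-t')}\ddot F(t')\,dt'\Big].
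\]
Now $|\dot F|\le\lambda F$ and $|\ddot F|\le\lambda^2F$, while $\int_{-\infty}^tF\,dt'\le2F(t)/\lambda$ for $t<0$. Hence $|\xi+F/h|\le3\lambda F/h^2$ on both half-lines.

The populations $N_j=|a_j|^2$ must obey $\dot N_j=2\,\mathrm{Im}[F_j^*(u_j,b)]$. The term $-F/h$ of $\xi$ contributes $2Jc_0^2F^2$ to each of $\dot N_2$ and $-\dot N_1$. The remainder contributes at most $12\lambda Zc_0^2F^2$ in modulus. Since $12\lambda Z\le J$,
\begin{equation}
Jc_0^2F^2\le\dot N_2\le3Jc_0^2F^2,\qquad Jc_0^2F^2\le-\dot N_1\le3Jc_0^2F^2 .
\label{rates}
\end{equation}

Integrate from $N_1(-\infty)=N$ and $N_2(-\infty)=0$, and fix $c_0$ by $N_2(\infty)=N$. Because $\int F^2dt=2/\lambda$, this implies $c_0^2\le\lambda N/(2J)$. The sum $N_1+N_2+\|b\|^2$ is constant on each half-line, and $|\xi|$ is continuous at $t=0$. Thus $N_1(\infty)=0$. Integrating (\ref{rates}) from the end where the population vanishes gives $N_j\ge Jc_0^2F^2/(2\lambda)>0$.

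We can therefore define
\begin{equation}
a_j=\sqrt{N_j}\,e^{i\phi_j},\qquad
\dot\phi_j=-\frac{\mathrm{Re}[F_j^*(u_j,b)]}{N_j},\qquad
\kappa_j=\frac{F_j}{a_j},
\label{controls}
\end{equation}
with continuous phases. Then $|\kappa_j|^2\le2\lambda/J$. Also $ia_j^*\dot a_j=F_j^*(u_j,b)$, so Eq.~(\ref{band}) holds exactly for $t\ne0$.

At $t=0$ the function $\xi$ jumps by $i(\pi/\lambda)\operatorname{sech}[\pi h/(2\lambda)]$. The function $he^{-\pi h/(2\lambda)}$ decreases for $h\ge\delta\ge\lambda$, and $c_0^2Z\le N/24$. The norm of the jump of $b$ is therefore at most
\[
4\pi c_0\sqrt Z\,\frac\delta\lambda\,e^{-\pi\delta/(2\lambda)}\le3\sqrt N\,\frac\delta\lambda\,e^{-\pi\delta/(2\lambda)}.
\]

Apply the controls (\ref{controls}) only for $|t|\le T/2$. By (\ref{rates}), both $N-N_1(-T/2)$ and $N-N_2(T/2)$ are at most $3Ne^{-\lambda T}$. The actual initial state has all the atoms at site 1, so, up to a global phase, it is within $\sqrt{6N}e^{-\lambda T/2}$ of the reference state. Unitary evolution preserves this distance, except for the jump at $t=0$. At $t=T/2$, the part of the reference state outside site 2 has norm at most $\sqrt{3N}e^{-\lambda T/2}$. Adding the three terms and using $\sqrt6+\sqrt3<5$ proves (\ref{weakbound}).

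\section{Lower bound on the transfer time}
\label{appE}

Let the controls in (\ref{band}) be arbitrary bounded functions supported in $[0,T]$, with all the atoms initially at site 1. Put $z=E+i/(2T)$ with $E$ real, and define
\[
\mathcal G_{jl}=(u_j,(z-h)^{-1}u_l),\qquad
\Gamma=-\mathrm{Im}\,\mathcal G_{jj}>0,\qquad
\rho=\sup_E\frac{\max(|\mathcal G_{12}|,|\mathcal G_{21}|)}{\Gamma}.
\]
Let $\hat F_j=\int_0^\infty e^{izt}F_j\,dt$ and $x_j^2=\pi^{-1}\int\Gamma|\hat F_j|^2dE$. The transform of $(u_j,b)$ is $\sum_l\mathcal G_{jl}\hat F_l$. The relation $\dot N_j=2\,\mathrm{Im}[F_j^*(u_j,b)]$ holds for any $\chi$. Plancherel's theorem and the Cauchy-Schwarz inequality then give
\[
I_j\equiv\int_0^\infty e^{-t/T}\dot N_j\,dt\le-x_j^2+\rho x_1x_2 .
\]
Integration by parts gives $I_1\ge-N$ and $I_2\ge N_2(T)/e\ge0$. The inequality for $I_2$ implies $x_2\le\rho x_1$ and $N_2(T)\le e\rho^2x_1^2/4$. The inequality for $I_1$ then implies $(1-\rho^2)x_1^2\le N$. For $\rho<1$ we conclude that
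\begin{equation}
\cE\le\frac{e\rho^2}{4(1-\rho^2)} .
\label{general}
\end{equation}

In the 2D effective-mass model we put $h=k^2/2m$ and $|u_j|=u$ on the whole plane. The real part of $\mathcal G_{jj}$ then diverges, but it does not enter (\ref{general}). Write $-z=|z|e^{-i\psi}$ with $0<\psi<\pi$, and set $w=L\sqrt{-2mz}$, $X=\mathrm{Re}\,w>0$, and $\Lambda=mL^2/(2T)$. Then
\[
\Gamma=2\pi mu^2\psi,\qquad |\mathcal G_{12}|=|\mathcal G_{21}|=4\pi mu^2|K_0(w)|,\qquad
|w|X=\frac{\Lambda}{\sin(\psi/2)},\qquad X^2=\Lambda\cot\frac\psi2 .
\]
We use the standard bound $|K_0(w)|^2\le\pi e^{-2X}/(2|w|)$, together with $\psi\ge2\sin(\psi/2)$ and $1/\sin(\psi/2)\le1+\cot(\psi/2)$. For $\Lambda\ge1$ these give
\[
\rho^2\le\frac{\pi}{2\Lambda}\sup_{X>0}\Big(X+\frac{X^3}{\Lambda}\Big)e^{-2X}
\le\frac{\pi}{2\Lambda}\Big(\frac1{2e}+\frac{27}{8e^3}\Big)<\frac{0.56}{\Lambda}.
\]
Equation (\ref{general}) now yields $\cE\le1/\Lambda$. For $\Lambda<1$ this inequality is trivial, and (\ref{limit}) follows.

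\end{document}
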